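\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\one}{\mathbf 1}
\newcommand{\oO}{\overline\Omega}
\newcommand{\wh}{\widehat}

\begin{document}
\title{\bf Classification of transition fronts in unbounded domains with multiple branches}
\author{Claude}
\date{Autonomous unpublished manuscript}
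\maketitle

\begin{abstract}
We classify the transition fronts of a bistable reaction-diffusion-advection equation in a domain with finitely many branches of bounded width. We assume only that the state $1$ spreads uniformly in the branches. The junction may block the propagation, and no constant speed, limiting equation or uniqueness of fronts is assumed. We prove that all transition fronts emanate from incoming fronts in some branches and converge to outgoing fronts in the others if and only if there is no stationary transition front, and we list them in that case. In general, each branch carries at most one moving interface, which is asymptotically unique up to a time shift. When there is no advection, the diffusion is symmetric and the reaction is analytic, every remaining transition front emanates either from $0$ or from a stationary front, together with incoming fronts, and we describe the families of such solutions.
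\end{abstract}

\section{Introduction}

We study the transition fronts of the reaction-diffusion-advection problem
\begin{equation}\label{eq}
\begin{cases}
u_t+\cL u=f(x,u),& x\in\Omega,\\
\cB u=0,& x\in\partial\Omega,
\end{cases}
\end{equation}
where $\cL u=-\operatorname{div}(A(x)\nabla u)+q(x)\cdot\nabla u$ and $\cB u=\nu\cdot A(x)\nabla u$. The open set $\Omega\subset\R^N$, $N\ge2$, is connected and uniformly of class $C^{2,\alpha}$, with outward unit normal $\nu$ and geodesic distance $d_\Omega$.

The matrix $A$ is uniformly elliptic and bounded in $C^{1,\alpha}$, and $q$ is bounded in $C^{0,\alpha}$. The function $f$ is uniformly $C^{0,\alpha}$ in $x$ and uniformly $C^{1,1}$ in $u\in[0,1]$, and there are $\gamma>0$ and $\sigma\in(0,1/2)$ such that
\begin{equation}\label{f}
f(x,0)=f(x,1)=0,\qquad f_u(x,u)\le-\gamma\quad\text{for }u\in[0,\sigma]\cup[1-\sigma,1].
\end{equation}
Up to decreasing $\gamma$ and $\sigma$, these are the hypotheses of Guo \cite{G}. We extend $f$ affinely to a $C^{1,1}$ function of $u\in\R$. Solutions take values in $[0,1]$ unless otherwise stated. We write $\|\cdot\|$ for the supremum norm on $\oO$ and $S_tu_0$ for the solution with initial datum $u_0$.

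The domain consists of a bounded junction and finitely many branches.

\begin{definition}
We say that $\Omega$ has $m\ge2$ branches if there are unbounded nonnegative functions $h_1,\dots,h_m\in C^2(\oO)$, with disjoint supports, $|\nabla h_i|\le1$ and bounded second derivatives, such that $h=\sum_ih_i$ has compact sublevel sets and
\begin{equation}\label{width}
d_\Omega(x,y)\le C\,(1+|h_i(x)-h_i(y)|)\qquad\text{for }x,y\in H_i:=\{h_i>0\}.
\end{equation}
We set $H_i(a,b)=\{a\le h_i\le b\}$, $H_i(a)=\{h_i\ge a\}$ and $h_I=\sum_{i\in I}h_i$.
\end{definition}

In \cite{G}, a branch has connected sections of bounded size orthogonal to a direction $e_i$, and one takes $h_i=x\cdot e_i+{\rm const}$ far in that branch. Our definition also allows winding branches.

We recall what is known when $\cL=-\Delta$ and $f=f(u)$ is bistable with $\int_0^1f>0$. A straight cylinder carries the planar front of Fife and McLeod \cite{FM}. In a cylinder of variable section, a unique entire solution emanates from this front if one end is straight or asymptotically straight \cite{BBC,P}. The construction goes back to \cite{BHM}. This solution may propagate completely, that is, tend to $1$ locally uniformly as $t\to+\infty$, but it may also be blocked \cite{BBC,CG}. The same phenomena occur on metric graphs \cite{JM,MJ}. All these fronts are covered by the following notion.

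\begin{definition}[\cite{BH}]\label{def:tf}
An entire solution $0<u<1$ of \eqref{eq} is a transition front if, for each $t$, one can split $\Omega$ into two disjoint nonempty open sets $\Omega_t^\pm$ and their common relative boundary $\Gamma_t$ in such a way that:
\begin{enumerate}
\item[(i)] $\Gamma_t$ is contained in a bounded number of rotated continuous graphs;
\item[(ii)] for each $r>0$ there is $D$ such that, for all $t$, every point of $\Gamma_t$ is within distance $D$ of points $y^\pm\in\Omega^\pm_t$ with $d_\Omega(y^\pm,\Gamma_t)\ge r$;
\item[(iii)] uniformly in $t$, $u\to1$ in $\overline{\Omega_t^+}$ and $u\to0$ in $\overline{\Omega_t^-}$ as $d_\Omega(x,\Gamma_t)\to\infty$.
\end{enumerate}
\end{definition}

For straight branches, Guo, Hamel and Sheng \cite{GHS} conjectured that every transition front emanates from planar fronts in some branches and converges to planar fronts in the others, provided that the solution coming from each single branch propagates completely. Guo \cite[Theorem 1.12]{G} proved this for \eqref{eq} under three further assumptions. First, each branch, extended to a bi-infinite tube, carries almost-planar fronts in both directions with constant speeds (which are positive in the proof of that theorem). Second, these fronts are unique. Third, the translates of each branch converge to limiting problems whose fronts are unique too. Complete propagation is also assumed in the recent study \cite{YSW} of combustion fronts.

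We remove the hypothesis of complete propagation, and we replace the other three by one finite-time condition. We first define fronts in a branch without extending the branch.

\begin{definition}\label{def:front}
Let $\vs=\pm1$, and let $U$ solve \eqref{eq} for $\vs t\ge t_0$ and $x\in H_i(a_0)$, for some $t_0$ and $a_0>0$, with no condition on $\{h_i=a_0\}$. We call $U$ an incoming ($\vs=-1$) or outgoing ($\vs=1$) front in $H_i$ if there are a function $X(t)$ and constants $c,C>0$ such that
\begin{equation}\label{F1}
\vs\,(X(t)-X(s))\ge c(t-s)-C\qquad\text{for }s\le t,
\end{equation}
and if for each $\eps>0$ there is $D$ such that, for $\vs t\ge D$, $x\in H_i(D)$ and $\xi=\vs(h_i(x)-X(t))$,
\begin{equation}\label{F2}
U(t,x)\ge1-\eps\ \text{ if }\xi\le-D,\qquad U(t,x)\le\eps\ \text{ if }\xi\ge D.
\end{equation}
\end{definition}

Fix a smooth function $\eta:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and a small $\kappa>0$. For large $|t|$ we extend $U$ to $\oO$ by the truncation
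\[
\wh U=\eta(h_i-\kappa|t|)\,U\quad\text{(incoming)},\qquad
\wh U=1-\eta(h_i-\kappa|t|)(1-U)\quad\text{(outgoing)}.
\]
A change of $\kappa$ changes $\wh U$ by an exponentially small amount; see \eqref{tail}. Let $\cI$ and $\cO$ be the sets of branches which carry an incoming front and an outgoing front. We fix such fronts $U_i$ for $i\in\cI$ and $V_j$ for $j\in\cO$. Our first result needs no further hypothesis.

\begin{theorem}\label{th:exist}
{\rm(i)} If $U$ and $V$ are both incoming, or both outgoing, fronts in the same branch, there is a unique $\tau\in\R$ such that $\|\wh V(t)-\wh U(t+\tau)\|\to0$ as $\vs t\to+\infty$. For incoming fronts the convergence is exponential.

{\rm(ii)} For each nonempty $I\subset\cI$ and each $\tau\in\R^I$, there is a unique entire solution $u_{I,\tau}$ such that
\begin{equation}\label{emanate}
\Big\|u_{I,\tau}(t)-\sum_{i\in I}\wh U_i(t+\tau_i)\Big\|\to0\qquad\text{as }t\to-\infty .
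\end{equation}
It is increasing in $t$. As $t\to+\infty$ it converges locally uniformly to $p_I$, the smallest stationary solution which tends to $1$ at infinity in $H_i$ for all $i\in I$.
\end{theorem}

An almost-planar front, with $\Gamma_t=\Omega\cap\{x_1=\xi_t\}$, is an \emph{invasion} of $0$ by $1$ if $\Omega_t^+$ is nondecreasing and $d_\Omega(\Gamma_t,\Gamma_s)\to\infty$ as $|t-s|\to\infty$ \cite{BH}.

\begin{corollary}\label{cor}
Let $\Omega=\{(x_1,x'):x'\in\omega(x_1)\}$ have nonempty, connected, uniformly bounded sections. Then two almost-planar invasions of $0$ by $1$ facing the same direction coincide up to a time shift.
\end{corollary}

Thus, for positive speeds, the uniqueness assumed in \cite{G} always holds. In \cite[Section 1.4]{BH}, two such fronts are ordered, in more general domains, when both have constant speed up to bounded errors, but they are not identified in general. For ignition reactions, see \cite{MNRR}.

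Our only hypothesis for the classification is that a long plateau, far in a branch, expands.

\begin{assumption}\label{H}
There are $\theta\in[1-\sigma,1)$, $T,R>0$ and $L>R+1$ such that, for all $i$ and all $a\ge L$,
\[
S_T\big(\theta\one_{H_i(a-R,a+R)}\big)\ge\theta\qquad\text{in }H_i(a-R-1,a+R+1).
\]
\end{assumption}

This holds if every branch carries fronts of both kinds (Lemma \ref{lem:H}), hence in the setting of \cite{G}. It does not require the existence of fronts, which can fail in heterogeneous bistable media \cite{Z}. It also ensures that $p_K$ exists for every nonempty set $K$ of branches (Lemma \ref{lem:pK}).

\begin{theorem}\label{th:struct}
Under Assumption \ref{H}, an entire solution $0<u<1$ is a transition front if and only if the branches can be partitioned into four sets $F,E,I,J$ such that
\begin{itemize}
\item for $i\in F$ (full branches), $u\to1$ as $h_i\to\infty$, uniformly in $t\in\R$;
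\item for $i\in E$ (empty branches), $u\to0$ as $h_i\to\infty$, uniformly in $t\in\R$;
\item for $i\in I$, $u$ is an incoming front in $H_i$, and $u\to1$ as $\min(t,h_i)\to+\infty$;
\item for $i\in J$, $u$ is an outgoing front in $H_i$, and $u\to0$ as $\min(-t,h_i)\to+\infty$;
\end{itemize}
and the following conditions hold: $F\cup I$ and $E\cup J$ are nonempty; if $F=\emptyset$, then $u=u_{I,\tau}$ for some $\tau$; if $E=\emptyset$, then $u\to1$ locally uniformly as $t\to+\infty$.
\end{theorem}

If such a front converges locally uniformly to some $p$ as $t\to+\infty$, it follows from Theorem \ref{th:exist}(i) that, for some real numbers $\tau_j$,
\begin{equation}\label{future}
\Big\|u(t)-p+\sum_{j\in J}\big(1-\wh V_j(t+\tau_j)\big)\Big\|\to0\qquad\text{as }t\to+\infty .
\end{equation}
The next theorem gives the necessary and sufficient condition for the conclusion of \cite[Theorem 1.12]{G}.

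\begin{theorem}\label{th:main}
Let Assumption \ref{H} hold.

{\rm(i)} The transition fronts which tend to $0$ locally uniformly as $t\to-\infty$ are exactly the solutions $u_{I,\tau}$ for which $I\ne\{1,\dots,m\}$, $p_I$ is either $1$ or a stationary transition front, and every branch outside $I$ in which $p_I$ tends to $1$ belongs to $\cO$.

{\rm(ii)} The following are equivalent:
\begin{enumerate}
\item[\rm(a)] every transition front is of the form $u_{I,\tau}$ and propagates completely;
\item[\rm(b)] there is no stationary transition front;
\item[\rm(c)] there is no nonempty proper set $K$ of branches such that $p_K$ tends to $0$ in all branches outside $K$.
\end{enumerate}
In that case the transition fronts are exactly the $u_{I,\tau}$ with $\emptyset\ne I\subset\cI$, $\emptyset\ne I^c\subset\cO$, $p_I\equiv1$ and $\tau\in\R^I$. They satisfy \eqref{future} with $p\equiv1$ and $J=I^c$.
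\end{theorem}

Now let $p$ be a stationary transition front. The time-one map of the problem linearized at $p$ has finitely many eigenvalues of modulus larger than $1$. Let $k(p)$ be their total multiplicity. We call $p$ \emph{hyperbolic} if no eigenvalue has modulus $1$. Let $\mathcal U(p)$ be the set of entire solutions $w$ with $\|w(t)-p\|\to0$ as $t\to-\infty$, and put $u_{\emptyset,\tau}=0$.

\begin{theorem}\label{th:pinned}
Let Assumption \ref{H} hold and let $p$ be a stationary transition front.

{\rm(i)} Let $w\in\mathcal U(p)$, let $I\subset\cI$ be a possibly empty set of branches in which $p$ tends to $0$, and let $\tau\in\R^I$. The entire solutions $u$ such that
\begin{equation}\label{past}
\|u(t)-w(t)-u_{I,\tau}(t)\|\to0\quad\text{exponentially as }t\to-\infty
\end{equation}
form a nonempty family with exactly $k(p)$ real parameters, in the sense of Proposition \ref{prop:LP}.

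{\rm(ii)} Every transition front which converges to $p$ locally uniformly as $t\to-\infty$ satisfies \eqref{past} for some such $w,I,\tau$. If $p$ is hyperbolic, one can take $w\equiv p$.
\end{theorem}

\begin{theorem}\label{th:grad}
Let Assumption \ref{H} hold, with $q=0$ and $A$ symmetric. Assume either that the stationary transition fronts are isolated in $L^\infty$, or that the functions $f(x,\cdot)|_{[0,1]}$ have uniformly bounded holomorphic extensions to a fixed complex neighborhood of $[0,1]$. Then every transition front converges locally uniformly to $0$ or to a stationary transition front as $t\to-\infty$, and to $1$ or to a stationary transition front as $t\to+\infty$. Hence it is described by Theorem \ref{th:main}(i) or Theorem \ref{th:pinned}(ii), and it satisfies \eqref{future}.
\end{theorem}

For instance, all these theorems apply to $u_t=\Delta u+u(1-u)(u-\theta_0)$, $0<\theta_0<1/2$, in every domain with straight branches. Two points are left open. We do not parametrize $\mathcal U(p)$ when $p$ is not hyperbolic. Also, outside the setting of Theorem \ref{th:grad}, we do not prove that the part of a front which stays at the junction converges.

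The paper is organized as follows. Section 2 proves Theorem \ref{th:exist} and Corollary \ref{cor}, and Section 3 deals with spreading in the branches. Theorems \ref{th:struct} and \ref{th:main} are proved in Section 4, and Theorems \ref{th:pinned} and \ref{th:grad} in Section 5. Section 6 contains examples.

\section{Existence of entire solutions}

Assumption \ref{H} is not used in this section. The letters $C,\mu$ denote positive constants which may change from line to line, $M=\sup|f_u|$, and $B_\Omega(x,r)$ is a geodesic ball.

\subsection{Construction of sub- and supersolutions}

The difference of two solutions, and the time derivative of a solution, solve a linear problem
\begin{equation}\label{lin}
z_t+\cL z=b(t,x)z,\qquad \cB z=0,\qquad |b|\le M .
\end{equation}
We use freely the comparison principle and the Schauder estimates, which are uniform up to $\partial\Omega$ \cite{L}. In particular $u_t$ and $u_{tt}$ are bounded away from the parabolic boundary. We also use the Harnack inequality: if $\ell\ge1$, $\eps\ge0$ and $z\ge-\eps$ solves \eqref{lin} in $[t-\ell-1,t]\times B_\Omega(x,\ell+1)$, then
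\begin{equation}\label{harnack}
z(s,y)\le C_\ell\,\big(z(t,x)^++\eps\big)\qquad\text{for }t-\ell\le s\le t-1,\ d_\Omega(x,y)\le\ell .
\end{equation}
For $\eps=0$ this is Moser's inequality, extended to the boundary by flattening and reflection. The general case follows by adding to $z$ a positive solution comparable to $\eps$.

As in \cite[Lemma 2.1]{G}, the distance to $\partial\Omega$ provides a function $\chi\ge0$, bounded in $C^2$, with $\cB\chi\ge1+|\cB h|$. Put $\psi=e^{\lambda\chi}\ge1$ and $\Psi_{I,a}=2\psi\cosh(\lambda(h_I-a))$. If $\lambda\in(0,\gamma/2]$ is small, then $\Psi=\psi$ and all the functions $\Psi=\Psi_{I,a}$ satisfy
\begin{equation}\label{barrier}
\cL\Psi\ge-\tfrac\gamma2\Psi,\qquad \cB\Psi\ge\lambda\Psi .
\end{equation}

\begin{lemma}\label{lem:loc}
{\rm(i)} Let $z$ be a bounded solution of \eqref{lin} for $t>0$, with $\|z(0)\|\le1$ and $z(0)=0$ on $\{|h_I-a|\le r\}$. Then $|z(t,x)|\le Ce^{Ct-\lambda r}$ whenever $h_I(x)=a$.

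{\rm(ii)} Let $a>r$ and $Q=[t-r,t]\times H_i(a-r,a+r)$. Suppose that, in $Q$, $z\le1$, $\cB z=0$ on $\partial\Omega$, and $z_t+\cL z\le-\gamma z$ wherever $z>0$. Then $z(t,x)\le Ce^{-\lambda r}$ whenever $h_i(x)=a$.
\end{lemma}

\begin{proof}
By \eqref{barrier}, one can compare $\pm z$ with $e^{(M+\gamma)t-\lambda r}\Psi_{I,a}$ in (i), and $z(s,\cdot)$ with $e^{-\gamma(s-t+r)/2}\psi+e^{-\lambda r}\Psi_{\{i\},a}$ in (ii).
\end{proof}

We record three consequences for a solution $u$. They hold for $1-u$ as well. First, if $u(0)\le\eps\le\sigma$ on $H_i(a-r,a+r)$, with $a>r$, we apply (i) to $u-S_t\min(u(0),\eps)$ and get
\begin{equation}\label{relax}
u(t,x)\le\eps e^{-\gamma t}+Ce^{Ct-\lambda r}\qquad\text{for }h_i(x)=a .
\end{equation}
Second, by (ii),
\begin{equation}\label{decay}
u\le\sigma\text{ in }Q\quad\Longrightarrow\quad u(t,x)\le Ce^{-\lambda r}\quad\text{for }h_i(x)=a .
\end{equation}
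Third, suppose that $u\le\sigma$ on $H_i(D,4\kappa|t|)$ for all large $\vs t$. Taking for $r$ a small multiple of $h_i(x)$ in \eqref{decay}, we obtain for large $\vs t$
\begin{equation}\label{tail}
u+|\nabla u|+|u_t|+|\nabla u_t|\le Ce^{-\mu h_i}\qquad\text{in }H_i(D+1,3\kappa|t|).
\end{equation}

The error made by a function $W$ in \eqref{eq} is measured by
\[
\cR[W](t)=\|W_t+\cL W-f(\cdot,W)\|+\|\cB W\|_{L^\infty(\partial\Omega)}.
\]
The next lemma is a version of the sub- and supersolutions of Fife and McLeod \cite{FM}.

\begin{lemma}\label{lem:stab}
Given $k,M_1>0$, there are $\eps_*,C_*>0$ with the following property. Let $V$ and $W$ take values in $[-1,2]$ and be defined for $t\in[0,r]$ and $t\in[0,r+1]$ respectively. Suppose that
\[
-\eps_*\le W_t\le M_1,\qquad W_t\ge k\ \text{ wherever }\ \sigma/2\le W\le1-\sigma/2,
\]
and that $\cR[V],\cR[W]\le\rho$, where $|\rho'|\le\gamma\rho/8$. Then, for either sign,
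\[
\|(V(r)-W(r))^\pm\|\le C_*\Big(\|(V(0)-W(0))^\pm\|+\rho(0)+\int_0^r\rho\Big).
\]
\end{lemma}

\begin{proof}
Consider the sign $+$. Put $\delta=\|(V(0)-W(0))^+\|$, $\omega=((M+\gamma)\|\psi\|+\gamma)/k$, $\eps_*=\gamma/(8\omega)$, and
\[
\eps(t)=\delta e^{-\gamma t/8}+B\rho(t),\qquad \zeta(t)=\omega\int_0^t\eps,\qquad \overline W=W(t+\zeta(t),x)+\eps(t)\psi(x),
\]
with $B$ to be chosen. On $[0,r]$, both $\eps$ and $\zeta$ are bounded by a constant times the bracket in the statement. The estimate is trivial unless this bracket is small, so we may assume $\zeta\le1$, $\zeta'\le1$ and $\eps\psi\le\sigma/2$. By \eqref{barrier},
\[
\overline W_t+\cL\overline W-f(x,\overline W)\ge\omega\eps W_t-\tfrac58\gamma\eps\psi-\big(f(x,W+\eps\psi)-f(x,W)\big)-e^{\gamma/8}\rho ,
\]
where $W$ is evaluated at time $t+\zeta$. The right-hand side is at least $\gamma\eps/4-e^{\gamma/8}\rho$. This follows from the choice of $\omega$ where $W\in[\sigma/2,1-\sigma/2]$, and from \eqref{f} and the choice of $\eps_*$ elsewhere. Moreover $\cB\overline W\ge\lambda\eps-e^{\gamma/8}\rho$. For a large $B$, depending only on $\gamma$ and $\lambda$, both lower bounds are at least $\rho$. Hence $V\le\overline W\le W+M_1\zeta+\eps\psi$. For the other sign, use $W(t-\zeta(t),x)-\eps(t)\psi(x)$.
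\end{proof}

We call $W$ an \emph{approximate solution} on a half-line $\{\vs t\ge t_0\}$ if $\cR[W](t)=O(e^{-\mu|t|})$ for some $\mu>0$. We call it \emph{monotone} if, in addition, $W_t$ is bounded, $W_t\ge-o(1)$ uniformly as $|t|\to\infty$, and $W_t\ge k>0$ on $\{\sigma/2\le W\le1-\sigma/2\}$ for large $|t|$.

Let $W$ be monotone and let $V$ be an approximate solution on the same half-line. Lemma \ref{lem:stab}, with $\rho(t)=C(e^{-\mu|s+t|}+e^{-\mu|s'+t|})$ and $\mu\le\gamma/8$, gives $C$ and $T_0$ such that
\begin{equation}\label{stab}
\|(V(s'+r)-W(s+r))^\pm\|\le C\|(V(s')-W(s))^\pm\|+Ce^{-\mu\varrho}
\end{equation}
whenever $r\ge0$ and $\varrho:=\min\{\vs s,\vs(s+r),\vs s',\vs(s'+r)\}\ge T_0$. If $V$ is an exact solution, then $s'$ is arbitrary, only $s$ and $s+r$ enter in $\varrho$, and the constants do not depend on $V$. If $W$ is exact too, the last term is absent.

\subsection{Monotonicity and uniqueness of the fronts in a branch}

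Let $U,V$ be fronts of the same kind in $H_i$, with positions $X_U,X_V$. Here $|t|\to\infty$ means $\vs t\to+\infty$. By \eqref{F1}, $X_U(t)\ge c|t|-C$. We always take $4\kappa$ smaller than all the constants $c$ involved. Then \eqref{tail} shows that $\wh U$ is an approximate solution, and for large $|t|$ it satisfies \eqref{F2} in the whole of $\oO$. Since $U_t$ is bounded, \eqref{F2} with $\eps=1/4$ gives, for large $|s|$ and $|t|$,
\begin{equation}\label{upper}
|X_U(t)-X_U(s)|\le C(1+|t-s|).
\end{equation}
Again by \eqref{F2}, for each $\delta>0$ there is $D$ such that, for $|s|,|s'|\ge D$,
\begin{align}
\vs X_V(s')\le\vs X_U(s)-D&\ \Longrightarrow\ \wh V(s')\le\wh U(s)+\delta,\label{ord1}\\
\vs X_V(s')\ge\vs X_U(s)+D&\ \Longrightarrow\ \|(\wh V(s')-\wh U(s))^+\|>1/2.\label{ord2}
\end{align}
In particular, there is $s_0$ such that
\begin{equation}\label{moves}
\liminf_{|t|\to\infty}\|\wh U(t)-\wh U(t-s)\|\ge1/2\qquad\text{for every }s\ge s_0 .
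\end{equation}

Write $U^\tau=U(\cdot+\tau,\cdot)$, and $V\preceq U$ if $\|(\wh V(t)-\wh U(t))^+\|\to0$ as $|t|\to\infty$. We adapt to this asymptotic order the sliding in time used in \cite{BH}.

\begin{lemma}\label{lem:slide}
Assume that $X_U-X_V$ is bounded for large $|t|$.

{\rm(i)} The set $\{\tau:V\preceq U^\tau\}$ is closed, is bounded from below and contains all large $\tau$.

{\rm(ii)} If $V\preceq U$, then either $V\preceq U^\tau$ for all $\tau$ near $0$, or there is a sequence $|t_n|\to\infty$ such that $\|\wh U(t_n-s)-\wh V(t_n-s)\|\to0$ for every $s\ge1$.
\end{lemma}

\begin{proof}
We start with a criterion. Suppose that for large $|t|$, at each point of $H_i(\kappa|t|/2)$ where $V>U^\tau$, both values lie in $[0,\sigma]$ or both lie in $[1-\sigma,1]$. Then $V\preceq U^\tau$, by Lemma \ref{lem:loc}(ii) applied to $V-U^\tau$ with $r$ a small multiple of $|t|$.

(i) The set is closed because $U_t$ is bounded, and it is bounded from below by \eqref{F1} and \eqref{ord2}. If $\tau$ is large, then \eqref{F1} and \eqref{F2} give $V\le\sigma$ or $U^\tau\ge1-\sigma$ at each point of $H_i(\kappa|t|/2)$ for large $|t|$, so the criterion applies.

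(ii) Choose $\ell$ such that, for $|\tau|\le1$ and large $|t|$, the values of $V$ and $U^\tau$ lie in the same one of these two intervals outside the strip $|h_i-X_V(t)|\le\ell$. If $U-V$ is bounded below by a positive constant in the strip for large $|t|$, the criterion applies for small $|\tau|$.

Otherwise there are points $(t_n,x_n)$ of the strip with $|t_n|\to\infty$ and $(U-V)^+(t_n,x_n)\to0$. Since $U-V\ge-o(1)$, \eqref{harnack} and \eqref{width} show that $(U-V)(t_n-s,\cdot)\to0$ uniformly on $\{|h_i-X_V(t_n)|\le\ell'\}$, for all $s\ge1$ and $\ell'>0$. By \eqref{F2} and \eqref{upper}, the difference of the truncations is uniformly small outside this set when $\ell'$ is large.
\end{proof}

\begin{lemma}\label{lem:mono}
We have $\wh U_t\ge-o(1)$ uniformly as $|t|\to\infty$. For each $\ell$, there is $k>0$ such that $U_t\ge k$ on $\{|h_i-X_U(t)|\le\ell\}$ for large $|t|$. In particular $\wh U$ is monotone.
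\end{lemma}

\begin{proof}
Let $\tau_*$ be the infimum of the $\tau>0$ such that $U\preceq U^{\tau'}$ for all $\tau'\ge\tau$. Suppose that $\tau_*>0$. Then $U\preceq U^{\tau_*}$, and the first alternative of Lemma \ref{lem:slide}(ii) fails. Thus $\|\wh U(t_n-s+\tau_*)-\wh U(t_n-s)\|\to0$ for all $s\ge1$. Summing over $s=1+\tau_*,\dots,1+j\tau_*$, with $j\tau_*\ge s_0$, contradicts \eqref{moves}. Hence $\tau_*=0$. As $\wh U_{tt}$ is bounded, the first claim follows.

If the second claim fails, then $U_t(t_n,x_n)\to0$ at some points of the strip with $|t_n|\to\infty$. By \eqref{harnack}, $U_t\to0$ uniformly on $[t_n-1-s_0,t_n-1]\times\{|h_i-X_U(t_n)|\le\ell'\}$ for each $\ell'$. With \eqref{F2}, this gives $\|\wh U(t_n-1)-\wh U(t_n-1-s_0)\|\to0$, again contradicting \eqref{moves}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exist}(i)]
\emph{Step 1: $X_U-X_V$ is bounded.} Combine \eqref{ord1} for a small $\delta$, \eqref{stab} and \eqref{ord2}. We get $D$ and $T_1$ such that, for $r\ge0$,
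\begin{equation}\label{keep}
\vs X_V(s')\le\vs X_U(s)-D\ \Longrightarrow\ \vs X_V(s'+r)\le\vs X_U(s+r)+D,
\end{equation}
as long as the four times lie in $\{\vs t\ge T_1\}$. For outgoing fronts, take $s'=T_1$ and $s$ large. Then \eqref{upper} gives $X_V\le X_U+C$.

For incoming fronts, suppose that $X_V(t_n)-X_U(t_n)\to+\infty$ with $t_n\to-\infty$. Fix $\tau>0$. By \eqref{upper}, we may apply \eqref{keep} for large $n$ with $s'=t_n$, $s=t_n-\tau$ and $r=-T_1-t_n$. This gives $X_V(-T_1)\ge X_U(-T_1-\tau)-D$, which is false for large $\tau$. In both cases the opposite bound follows by exchanging $U$ and $V$.

\emph{Step 2: convergence.} Let $\tau$ be the smallest number such that $V\preceq U^\tau$. By Lemma \ref{lem:slide}(ii), $\|\wh V(t_n)-\wh U(t_n+\tau)\|\to0$ along a sequence $|t_n|\to\infty$. By \eqref{stab},
\[
\|\wh V(t)-\wh U(t+\tau)\|\le C\|\wh V(t_n)-\wh U(t_n+\tau)\|+Ce^{-\mu\min(|t|,|t_n|)}
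\]
for $t\ge t_n$ with $\vs t$ large. For outgoing fronts this proves the convergence. For incoming fronts, let $n\to\infty$ to get the bound $Ce^{-\mu|t|}$. Finally, if $\|\wh U(t+\tau')-\wh U(t)\|\to0$ for some $\tau'\ne0$, the same holds for the multiples of $\tau'$, which contradicts \eqref{moves}. Hence $\tau$ is unique.
\end{proof}

\subsection{Existence, monotonicity and uniqueness of the entire solution}

\begin{proof}[Proof of Theorem \ref{th:exist}(ii)]
The terms of $W=\sum_{i\in I}\wh U_i(t+\tau_i)$ have disjoint supports, so $W$ is a monotone approximate solution. By \eqref{stab}, $\|S_{t+n}W(-n)-W(t)\|\le Ce^{\mu t}$ for $-n\le t\le-T_0$. A subsequence converges to an entire solution $u$ such that
\begin{equation}\label{rate}
\|u(t)-W(t)\|\le Ce^{\mu t}\qquad\text{for }t\le-T_0 .
\end{equation}
Since $u_{tt}$ and $W_{tt}$ are bounded, $\|u_t-W_t\|\to0$ as $t\to-\infty$. By Lemma \ref{lem:mono}, $u$ is itself a monotone approximate solution. Therefore \eqref{stab}, without its last term, and the comparison principle show that for every entire solution $v$ and either sign,
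\begin{equation}\label{order}
\lim_{t\to-\infty}\|(u(t)-v(t))^\pm\|=0\quad\Longrightarrow\quad(u-v)^\pm\equiv0 .
\end{equation}
This proves uniqueness. Taking $v=u(\cdot+s,\cdot)$ with $s>0$ gives $u_t\ge0$. The strong maximum principle then gives $u_t>0$ and $0<u<1$.

Thus $u$ increases to a stationary solution $p$, and $p\to1$ in $H_i$ for $i\in I$ by \eqref{rate}. If $v$ is another stationary solution with these limits, then $\|(u(t)-v)^+\|\to0$ as $t\to-\infty$. So $u\le v$ by \eqref{order}, and $p\le v$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume that $\Omega_t^+=\Omega\cap\{x_1>\xi_t\}$. The function $\xi_t$ is nonincreasing. By \eqref{width} and the definition of an invasion, there is $s>0$ such that $\xi_t-\xi_{t+s}\ge1$ for all $t$. So such a front $u$ is an incoming front in the right-hand branch, say $H_1$, and $\|u(t)-\wh u(t)\|\to0$ as $t\to-\infty$. By Theorem \ref{th:exist}, $u=u_{\{1\},\tau}=u_{\{1\},0}(\cdot+\tau,\cdot)$ for some $\tau$.
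\end{proof}

\section{Large time behavior of entire solutions}

We first relate Assumption \ref{H} to the hypotheses of \cite{G}.

\begin{lemma}\label{lem:H}
If $\cI=\cO=\{1,\dots,m\}$, then Assumption \ref{H} holds for every $\theta<1$ close enough to $1$.
\end{lemma}

\begin{proof}
Let $\theta=1-\delta$ and $v(t)=S_t(\theta\one_{\{h_i\le b\}})$, with $b$ large. By \eqref{F2} and \eqref{upper}, there is a large time $s$ such that $\wh V_i(s)\le v(0)+\delta$ and the position of $V_i$ at time $s$ is within a distance of $b$ that is bounded independently of $b$. If $\delta$ is small and $b$ is large, \eqref{stab} gives $v(t)\ge\wh V_i(s+t)-\sigma/2$. Hence $v(t)\ge1-\sigma$ on $\{h_i\le b+ct-C\}$. By \eqref{decay}, there are $r$ and $T$, independent of $b$, such that
\[
S_T(\theta\one_{\{h_i\le b\}})\ge1-\delta/2\qquad\text{in }H_i(r,b+1).
\]
The same argument with $U_i$ gives $S_T(\theta\one_{H_i(b)})\ge1-\delta/2$ in $H_i(b-1)$. Here $T$ is first fixed large, and then $b$ is taken large.

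Take $b=a+R$ in the first estimate and $b=a-R$ in the second. By Lemma \ref{lem:loc}(i), replacing the initial datum by $\theta\one_{H_i(a-R,a+R)}$ changes the first solution in $H_i(a,a+R+1)$, and the second in $H_i(a-R-1,a)$, by at most $Ce^{CT-\lambda R}$. This is less than $\delta/2$ for large $R$.
\end{proof}

From now on, and until the end of Section 5, Assumption \ref{H} holds. By induction, if $u(s)\ge\theta$ on $H_i(a-R,a+R)$ with $a\ge L$, then
\begin{equation}\label{iter}
u(s+nT)\ge\theta\quad\text{on }H_i(a'-R,a'+R)\qquad\text{for all }a'\ge L\text{ with }|a'-a|\le n .
\end{equation}

\begin{lemma}\label{lem:spread}
Let $c=1/T$. For each $\eps>0$ there is $D$ with the following property. If $u(s)\ge\theta$ on $H_i(a-R,a+R)$ with $a\ge L$, then $u(t,y)>1-\eps$ for all $y\in H_i(D)$ such that $|h_i(y)-a|\le c(t-s)-D$.
\end{lemma}

\begin{proof}
Choose $t_1$ with $\sigma e^{-\gamma t_1}<\eps/2$, and then $r$ with $Ce^{C(t_1+T)-\lambda r}<\eps/2$. Take $n$ such that $t-s-nT\in[t_1,t_1+T)$. If $D$ is large, \eqref{iter} gives $u(s+nT)\ge1-\sigma$ on $\{|h_i-h_i(y)|\le r\}$. Now apply \eqref{relax} to $1-u$.
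\end{proof}

The minimal states below play the role of the limit profiles of \cite{BHM2,MJ}.

\begin{lemma}\label{lem:pK}
For each nonempty set $K$ of branches there is a stationary solution $p_K$, tending to $1$ in the branches of $K$, such that $p_K\le w$ for every entire solution $w$ which tends to $1$ in these branches uniformly in $t$.
\end{lemma}

\begin{proof}
Let $v_0$ equal $\theta$ on $\bigcup_{i\in K}H_i(L-R)$ and $0$ elsewhere. Then $S_Tv_0\ge v_0$, so $S_{t+nT}v_0$ increases with $n$ to a $T$-periodic entire solution $v(t)$. By Lemma \ref{lem:spread}, $v$ tends to $1$ in the branches of $K$, uniformly in $t$.

If $w$ is as in the statement, then \eqref{iter}, started at very early times, gives $w(t)\ge v_0$ for all $t$. Hence $w(t)\ge S_{nT}v_0$ for all $n$, and $w(t)\ge v(0)$. Taking $w=v$ gives $v(t)\ge v(0)$ for all $t$. By comparison and periodicity, $v(t+s)\ge v(s)$ for all real $t,s$. So $v$ is stationary, and we set $p_K=v$.
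\end{proof}

\begin{lemma}\label{lem:out}
Let $j\in\cO$ and let $u$ be an entire solution such that $u(t,x)\to0$ as $h_j\to\infty$ for each $t$. If $u(s)\ge\theta$ on $H_j(a-R,a+R)$ for some $s$ and some $a\ge L$, then $u$ is an outgoing front in $H_j$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:spread} and \eqref{tail}, $\wh u=1-\eta(h_j-\kappa t)(1-u)$ is an approximate solution for large $t$. Fix a small $\delta$ and a large $s_1$. For large $s_2$ we have $\wh u(s_1)\le\wh V_j(s_2)+\delta$, by the decay of $u(s_1)$, and $\wh u(s_2)\ge\wh V_j(s_1)-\delta$, by Lemma \ref{lem:spread}. With $b=s_2-s_1$, \eqref{stab} yields
\[
\wh V_j(t-b)-\sigma/2\le\wh u(t)\le\wh V_j(t+b)+\sigma/2\qquad\text{for }t\ge s_2 .
\]
Together with Lemma \ref{lem:spread}, this shows that $u$ satisfies \eqref{F2} for $\eps=\sigma$, with the position $X$ of $V_j$. By \eqref{decay} and \eqref{upper}, it satisfies \eqref{F2} for every $\eps$.
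\end{proof}

\section{Uniqueness of transition fronts}

\subsection{Preliminaries}

In this subsection $u$ is an arbitrary transition front, and $\eps$ is small; in particular $\eps\le1-\theta$ and $\eps<1/2$. Definition \ref{def:tf}(ii)--(iii) implies the following property.
\begin{itemize}
\item[(P)] For all $\eps,r>0$ there is $D$ such that, if $u(t,x)\ge\eps$, then $u(t)\ge1-\eps$ on a ball $B_\Omega(y,r)$ with $d_\Omega(x,y)\le D$. The same holds for $1-u$.
\end{itemize}
Indeed, either $x$ is deep inside $\overline{\Omega_t^+}$ and we take $y=x$, or $x$ is at a bounded distance from $\Gamma_t$ and we take $y=y^+$.

By \eqref{width}, a large ball centered far in $H_i$ contains a set $H_i(a-R,a+R)$. So (P) and Lemma \ref{lem:spread} give $D_\eps$ such that, for $x,y\in H_i(D_\eps)$,
\begin{equation}\label{cone}
u(s,x)\ge\eps\ \text{ and }\ |h_i(x)-h_i(y)|\le c(t-s)-D_\eps\quad\Longrightarrow\quad u(t,y)>1-\eps .
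\end{equation}
Also, by \eqref{relax}, there is $r_\eps$ such that, if $h_i(x)>r_\eps$,
\begin{equation}\label{track}
u(t,x)\ge\eps\quad\Longrightarrow\quad u(t-1,x')\ge\eps\ \text{ for some }x'\text{ with }|h_i(x')-h_i(x)|\le r_\eps .
\end{equation}
We may assume that $D_\eps>r_\eps$. The next lemma follows a point where $u\ge\eps$ backward in time. Such a point cannot cross the backward cone of a point where $u\le1-\eps$.

\begin{lemma}\label{lem:chain}
There is $\ell_\eps$ with the following property. Let $x,y\in H_i(D_\eps)$ satisfy $u(t,x)\ge\eps$ and $u(t,y)\le1-\eps$.

{\rm(i)} If $h_i(x)\ge h_i(y)+\ell_\eps$, there are points $x_n$ such that $h_i(x_n)\to\infty$ and $u(t-n,x_n)\ge\eps$.

{\rm(ii)} If $h_i(x)\le h_i(y)-\ell_\eps$, then $u(s,x')\ge\eps$ for some $s\le t$ and $x'\in H_i(D_\eps,D_\eps+r_\eps)$.
\end{lemma}

\begin{proof}
Starting from $x_0=x$, use \eqref{track} to choose $x_{n+1}$ with $u(t-n-1,x_{n+1})\ge\eps$, as long as $x_n\in H_i(D_\eps)$. For these $n$, \eqref{cone} and the bound on the steps give
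\[
|h_i(x_n)-h_i(y)|\ge\max(cn-D_\eps,\ \ell_\eps-nr_\eps).
\]
If $\ell_\eps$ is large, the right-hand side exceeds $r_\eps$ for all $n$. Hence $h_i(x_n)-h_i(y)$ never changes sign. In case (i), the sequence never stops and $h_i(x_n)\to\infty$. In case (ii), it must leave $H_i(D_\eps)$, and we take for $x'$ its last point in this set.
\end{proof}

\begin{lemma}\label{lem:types}
Each branch is of exactly one of the four types of Theorem \ref{th:struct}.
\end{lemma}

\begin{proof}
The types are mutually exclusive. If $H_i$ is not full, then for each small $\eps$ we have $u\le1-\eps$ at some point of $\R\times H_i(D_\eps)$. By \eqref{cone},
\begin{equation}\label{notfull}
u(t,x)<\eps\qquad\text{for }t\le-C_\eps\text{ and }D_\eps\le h_i(x)\le c|t|-C_\eps .
\end{equation}
Similarly, if $H_i$ is not empty, then
\begin{equation}\label{notempty}
u(t,x)>1-\eps\qquad\text{for }t\ge C_\eps\text{ and }D_\eps\le h_i(x)\le ct-C_\eps .
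\end{equation}
Assume that $H_i$ is neither full nor empty, and fix a small $\eps_1$.

\emph{Case 1: $u\to0$ as $\min(-t,h_i)\to+\infty$.} By \eqref{relax}, $u(t,x)\to0$ as $h_i\to\infty$ for each $t$. For large $t$ let
\[
X(t)=\max\{h_i(x):u(t,x)\ge1/2\}.
\]
Then $X(t)\to\infty$ by \eqref{notempty}. The situation of Lemma \ref{lem:chain}(i) cannot occur. Taking for $x$ a point which realizes $X(t)$, we get $u>1-\eps$ on $H_i(D_\eps,X(t)-\ell_\eps)$. Taking for $y$ a point with $h_i(y)=X(t)+1$, we get $u<\eps$ on $H_i(X(t)+1+\ell_\eps)$. This is \eqref{F2}, and \eqref{upper} follows as before. If $c(t-s)\ge D_{\eps_1}$, then \eqref{cone} gives $X(t)\ge X(s)+c(t-s)-D_{\eps_1}$. With \eqref{upper}, this proves \eqref{F1}. Thus $i\in J$.

\emph{Case 2: $u(t_n,x_n)$ stays away from $0$ for some $t_n\to-\infty$ and $h_i(x_n)\to\infty$.} By \eqref{notfull}, the situation of Lemma \ref{lem:chain}(ii) cannot occur for very negative $t$. For such $t$, depending on $\eps$,
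\begin{equation}\label{beyond}
x\in H_i(D_\eps),\ u(t,x)\ge\eps\quad\Longrightarrow\quad u(t)>1-\eps\ \text{ on }H_i(h_i(x)+\ell_\eps).
\end{equation}
Apply this at $(t_n,x_n)$, use \eqref{relax} for $1-u$, and let $n\to\infty$. We find that $u(t,x)\to1$ as $h_i\to\infty$ for each $t$. By \eqref{cone} with $s=0$, it follows that $u\to1$ as $\min(t,h_i)\to+\infty$. For very negative $t$ let
\[
X(t)=\min\{h_i(x):x\in H_i(D_{\eps_1}),\ u(t,x)\ge1/2\}.
\]
Then $X(t)\to\infty$ as $t\to-\infty$, by \eqref{notfull}. By \eqref{beyond}, $u>1-\eps$ on $H_i(X(t)+\ell_\eps)$. Since $u<1/2$ where $h_i=X(t)-1$, \eqref{beyond} also gives $u<\eps$ on $H_i(D_\eps,X(t)-1-\ell_\eps)$. So \eqref{F2} and \eqref{upper} hold. If $c(t-s)\ge D_{\eps_1}$, then \eqref{cone} gives
\[
X(t)\le\max\big(D_{\eps_1},\ X(s)-c(t-s)+D_{\eps_1}\big).
\]
As $X(t)>D_{\eps_1}$, we obtain \eqref{F1}. Thus $i\in I$.
\end{proof}

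\subsection{Proofs of Theorems \ref{th:struct} and \ref{th:main}}

\begin{proof}[Proof of Theorem \ref{th:struct}]
\emph{Necessity.} Let $u$ be a transition front, with the partition given by Lemma \ref{lem:types}. At each time there are arbitrarily large balls on which $u$ is close to $1$. Considering very negative times, we get $F\cup I\ne\emptyset$. In the same way, $E\cup J\ne\emptyset$.

Suppose that $F=\emptyset$, so that \eqref{notfull} holds in all branches. Assume that $u(t,x)\ge\eps$ and $h(x)\le D_\eps$. Apply (P) with $r$ larger than the geodesic diameter of $\{h\le D_\eps\}$. We find a point with $D_\eps<h\le C_\eps'$ at which $u(t)\ge1-\eps$, where $C_\eps'$ does not depend on $t$. By \eqref{notfull}, this is impossible for very negative $t$. Hence $u\to0$ locally uniformly as $t\to-\infty$.

Let $\wh u_i$ be the truncation of $u$ in $H_i$. The description of the branches now gives $\|u(t)-\sum_{i\in I}\wh u_i(t)\|\to0$ as $t\to-\infty$. By Theorem \ref{th:exist}, $u=u_{I,\tau}$ for some $\tau$. If $E=\emptyset$, the same argument with $1-u$ and \eqref{notempty} shows that $u\to1$ locally uniformly as $t\to+\infty$.

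\emph{Sufficiency.} Let $X_i$ be the position of $u$ in $H_i$ for $i\in I\cup J$, and let $t_1$ be large. Put
\[
G_t=\begin{cases}
\bigcup_{i\in F}H_i(1)\cup\bigcup_{i\in I}H_i(X_i(t)),& t\le-t_1,\\
\bigcup_{i\in F\cup I}H_i(1),& |t|<t_1,\\
\oO\setminus\big(\bigcup_{j\in E}H_j(1)\cup\bigcup_{j\in J}H_j(X_j(t))\big),& t\ge t_1 .
\end{cases}
\]
Let $Q_t$ be the union of the closed cubes of a fixed fine grid which meet $G_t$. Set $\Omega_t^+=\Omega\cap\operatorname{int}Q_t$ and $\Omega_t^-=\Omega\setminus Q_t$. Then $\Gamma_t$ is at a bounded Hausdorff distance from the at most $m$ level sets which appear in the definition of $G_t$. By \eqref{width}, it lies in a bounded number of faces of cubes. This gives Definition \ref{def:tf}(i).

Condition (ii) holds because $F\cup I$ and $E\cup J$ are nonempty and $X_i(t)\to\infty$ as $|t|\to\infty$. For large $|t|$, condition (iii) follows from the description of the branches. Indeed, the junction is either at a bounded distance from $\Gamma_t$, or it is covered by the conditions imposed when $F=\emptyset$ or $E=\emptyset$. On bounded time intervals $\Gamma_t$ is bounded, and \eqref{relax} shows that $u$ tends uniformly to $1$ in the branches of $F\cup I$ and to $0$ in those of $E\cup J$. So (iii) holds for all times.
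\end{proof}

In particular, the stationary transition fronts are exactly the stationary solutions which tend to $0$ or $1$ in each branch, both limits being taken.

\begin{proof}[Proof of Theorem \ref{th:main}]
(i) A transition front tends to $0$ locally uniformly as $t\to-\infty$ if and only if $F=\emptyset$. In that case $u=u_{I,\tau}$, with $I$ proper and $J\subset\cO$. The limit $p_I$ tends to $0$ in the branches of $E$ and to $1$ in the others. If $E=\emptyset$, then $p_I\equiv1$. Otherwise $p_I$ is a stationary transition front.

Conversely, let $u=u_{I,\tau}$ satisfy the stated conditions. Since $u\le p_I$, the branches in which $p_I$ tends to $0$ are empty, and if there is none then $p_I\equiv1$. The branches of $I$ have the required type, by \eqref{emanate} and the monotonicity of $u$. In any remaining branch $H_j$, \eqref{emanate} and \eqref{relax} show that $u(t,x)\to0$ as $h_j\to\infty$ for each $t$. As $p_I\to1$ in $H_j$, Lemma \ref{lem:out} applies, and $j\in J$. By Theorem \ref{th:struct}, $u$ is a transition front.

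(ii) Clearly (a) implies (b). A solution $p_K$ as in (c) would be a stationary transition front, so (b) implies (c). Assume (c), and let $u$ be a transition front.

If $F\ne\emptyset$, then $F$ is proper and $p_F\le u(t)$ for all $t$, by Lemma \ref{lem:pK}. By \eqref{notfull}, $p_F$ tends to $0$ in all other branches, which contradicts (c).

If $E\ne\emptyset$, then $K=E^c$ is nonempty and proper. Let $w$ be a locally uniform limit of $u(\cdot+t_n,\cdot)$ with $t_n\to+\infty$. Uniformly in $t$, it tends to $1$ in the branches of $K$, by \eqref{notempty}, and to $0$ in those of $E$. Since $p_K\le w$, this again contradicts (c).

Hence $F=E=\emptyset$, and Theorem \ref{th:struct} gives (a). The list of transition fronts follows from (i).
\end{proof}

\section{Transition fronts emanating from stationary fronts}

\subsection{Proof of Theorem \ref{th:pinned}}

Let $p$ be a stationary transition front and $b_0=\min(f_u(\cdot,p),-\gamma)$. The function $f_u(\cdot,p)-b_0$ has compact support. Let $\Phi(t)$ and $\Phi_0(t)$ be the solution operators of \eqref{lin} on $C_b(\oO)$ for $b=f_u(\cdot,p)$ and $b=b_0$. Then $\|\Phi_0(t)\|\le e^{-\gamma t}$. The operator $\Phi(1)-\Phi_0(1)$ is compact, by Duhamel's formula, Lemma \ref{lem:loc}(i) and the Schauder estimates. Thus the spectrum of $\Phi(1)$ outside the open unit disk consists of finitely many eigenvalues of finite multiplicity.

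Let $P$ be the spectral projection for those of modulus larger than $1$. It has rank $k(p)$. Put $|z|_*=\max(\|Pz\|,\|z-Pz\|)$. In this subsection $T$ denotes a large integer, and $\Lambda$ is the restriction of $\Phi(T)$ to the range of $P$. For each small $\mu>0$,
\begin{equation}\label{dich}
\|\Phi(T)(1-P)\|\le Ce^{\mu T/2},\qquad\|\Lambda^{-1}\|\le Ce^{-3\mu T},
\end{equation}
with $C$ independent of $T$.

\begin{proposition}\label{prop:LP}
Let $I,\tau$ be as in Theorem \ref{th:pinned}(i), and let $W$ be an approximate solution such that $\|W(t)-p-u_{I,\tau}(t)\|\to0$ as $t\to-\infty$. Let $\mu>0$ be small, then $T$ large, then $\delta>0$ small, and then $t_0$ very negative. Put $t_n=t_0-nT$. For each $\zeta$ in the range of $P$ with $\|\zeta\|\le\delta$, there is exactly one entire solution $u$ such that
\[
P(u(t_0)-W(t_0))=\zeta,\qquad|u(t_n)-W(t_n)|_*\le2\delta e^{-\mu nT}\quad\text{for all }n\ge0 .
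\]
It depends continuously on $\zeta$, and $\|u(t)-W(t)\|=O(e^{\mu t})$ as $t\to-\infty$. Every entire solution for which $\|u(t)-W(t)\|$ decays exponentially is obtained in this way, for all sufficiently negative $t_0$.
\end{proposition}

\begin{proof}
We use the Lyapunov--Perron method. The sequence $z_n=u(t_n)-W(t_n)$ must satisfy
\begin{equation}\label{orbit}
z_{n-1}=\Lambda Pz_n+\cN_n(z_n),\qquad \cN_n(z):=S_T(W(t_n)+z)-W(t_{n-1})-\Lambda Pz .
\end{equation}
Comparison with $W\pm Ce^{\mu t_n+C(t-t_n)}\psi$ gives $\|\cN_n(0)\|\le C_Te^{\mu t_n}$.

\emph{Step 1: on the ball $\|z\|\le4\delta$, the Lipschitz constant of $\cN_n$ is at most $Ce^{\mu T/2}$, with $C$ independent of $T$.} Fix $T$. Below, $o(1)$ tends to $0$ as $\delta\to0$ and $t_0\to-\infty$, uniformly in $n$. Let $y_0=z-z'$ be the difference of two points of the ball. The function
\[
y(s)=S_s(W(t_n)+z)-S_s(W(t_n)+z'),\qquad0\le s\le T,
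\]
solves \eqref{lin} with $b=f_u(\cdot,p+u_{I,\tau}(t_n+s))+o(1)$. Hence $b=f_u(\cdot,p)+o(1)$ on $\{h_I\le3\kappa|t_n|\}$, and $b=f_u(\cdot,u_{I,\tau}(t_n+s))+o(1)$ on $\{h_I\ge\kappa|t_n|\}$.

Let $\eta_n=\eta(h_I-2\kappa|t_n|)$, and let $\Theta_n$ be the solution operator, from $t_n$ to $t_{n-1}$, of the problem linearized at $u_{I,\tau}$. Split $y_0$ as $(1-\eta_n)y_0+\eta_ny_0$. Duhamel's formula and Lemma \ref{lem:loc}(i) give
\[
y(T)=\Phi(T)\big((1-\eta_n)y_0\big)+\Theta_n(\eta_ny_0)+o(1)\|y_0\|.
\]
For the same reason, $\Phi(T)(\eta_ny_0)=\Phi_0(T)(\eta_ny_0)+o(1)\|y_0\|$. Therefore
\[
\cN_n(z)-\cN_n(z')=\Phi(T)(1-P)y_0+(\Theta_n-\Phi_0(T))(\eta_ny_0)+o(1)\|y_0\|.
\]
If $I=\emptyset$, then $\eta_n=0$. Otherwise, apply \eqref{stab} to the exact monotone solution $u_{I,\tau}$ and to solutions whose data at time $t_n$ tend to $u_{I,\tau}(t_n)$. The difference quotients show that $\|\Theta_n\|\le C$, independently of $T$. The claim follows from \eqref{dich}.

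\emph{Step 2: the fixed point.} The relations \eqref{orbit} and $Pz_0=\zeta$ are equivalent to
\begin{align*}
(1-P)z_n&=(1-P)\cN_{n+1}(z_{n+1})\quad(n\ge0),\\
Pz_0&=\zeta,\qquad Pz_n=\Lambda^{-1}P\big(z_{n-1}-\cN_n(z_n)\big)\quad(n\ge1).
\end{align*}
Give sequences the norm $\sup_ne^{\mu nT}|z_n|_*$. On the ball of radius $2\delta$, the right-hand side has Lipschitz constant at most $Ce^{-\mu T/2}+Ce^{-2\mu T}$, which is at most $1/2$ for large $T$. Its value at $0$ has norm at most $\max(\|\zeta\|,C_Te^{\mu t_0})\le\delta$. So it has a unique fixed point in this ball, which is continuous in $\zeta$.

The fixed point defines a bounded ancient solution $u$. The comparison used for $\cN_n(0)$ gives $\|u(t)-W(t)\|=O(e^{\mu t})$ between the times $t_n$ too. By \eqref{f}, a bounded ancient solution takes values in $[0,1]$, and it extends to an entire solution.

Conversely, if $\|u(t)-W(t)\|=O(e^{\mu t})$, the sequence $(z_n)$ lies in the ball when $t_0$ is negative enough. Suppose that the decay holds only with a rate $\mu'<\mu$. Choose $T,\delta,t_0$ suitable for both rates, and let $\zeta=Pz_0$. The fixed point for $\mu$ belongs to the ball for $\mu'$, so it equals $(z_n)$. Thus the decay holds with the rate $\mu$.
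\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pinned}]
(i) Let $W=w+u_{I,\tau}$. Then $\cR[W]\le2M\|\min(w,u_{I,\tau})\|$. As $t\to-\infty$, $w$ is exponentially small on $\{h_I\ge\kappa|t|\}$ by \eqref{decay}, and $u_{I,\tau}$ is exponentially small elsewhere by \eqref{rate} and \eqref{tail}. So $W$ is an approximate solution, and Proposition \ref{prop:LP} applies.

(ii) Let $F,E,I,J$ be the partition associated with $u$. Then $p$ tends to $1$ exactly in the branches of $F$. By \eqref{tail}, the function
\[
W=u-\sum_{i\in I}\wh u_i=(1-\eta(h_I-\kappa|t|))\,u
\]
is an approximate solution. By the description of the branches and the local convergence of $u$, we have $\|W(t)-p\|\to0$ as $t\to-\infty$. Proposition \ref{prop:LP}, used with no incoming branch, gives $w\in\mathcal U(p)$ such that $\|w(t)-W(t)\|$ decays exponentially. By Theorem \ref{th:exist}(i) and \eqref{rate}, so does $\|\sum_{i\in I}\wh u_i(t)-u_{I,\tau}(t)\|$ for some $\tau$. This proves \eqref{past}.

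Let $p$ be hyperbolic. Choose $T$ such that $\|\Lambda^{-1}\|\le1/4$ and $\Phi(T)$ has norm at most $1/4$ on the kernel of $P$. The sequence $z_n=w(-nT)-p$ satisfies $z_{n-1}=\Phi(T)z_n+o(\|z_n\|)$. Hence $|z_n|_*\le\frac12\max(|z_{n-1}|_*,|z_{n+1}|_*)$ for large $n$. So $\sup_{j\ge n}|z_j|_*$ decays geometrically, and $w$ can be replaced by $p$ in \eqref{past}.
\end{proof}

\subsection{Proof of Theorem \ref{th:grad}}

We use a truncated energy, as in \cite{FM}, and the method of Simon \cite{S}. We treat $t\to-\infty$. By Theorem \ref{th:struct} we may assume that $F\ne\emptyset$.

\emph{Step 1: the limits are stationary.} Put
\[
\phi=\sum_{i\in F}\eta(h_i),\qquad W=\phi+(1-\eta(h-\kappa|t|))(u-\phi).
\]
By \eqref{notfull}, the definition of $F$ and \eqref{tail}, the functions $W-\phi$, $W_t$ and their gradients are $O(e^{-\mu h})$. The errors made by $W$ in \eqref{eq} are $O(e^{\mu t})$ and are supported in $\{\kappa|t|\le h\le\kappa|t|+1\}$. By \eqref{width}, the sets $\{a\le h\le a+1\}$ have bounded volume and meet $\partial\Omega$ in sets of bounded area. Define
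\[
\cE(v)=\int_\Omega\Big(\frac12A\nabla v\cdot\nabla v-\int_{\phi(x)}^{v(x)}f(x,s)\,ds\Big)dx ,
\]
and let $\|\cdot\|_{-1}$ be the norm of the dual of $H^1(\Omega)$. Then
\begin{equation}\label{energy}
\|\cE'(W)+W_t\|_{-1}=O(e^{\mu t}),\qquad\frac{d}{dt}\cE(W)=-\|W_t\|_{L^2}^2+O(e^{\mu t}).
\end{equation}
The orbit of $W-\phi$ is relatively compact in $H^1\cap L^\infty$. Hence $\cE(W(t))$ has a finite limit $\cE_\infty$, and $\|W_t\|_{L^2}^2$ is integrable. The set of limit points of $W(t)$ is therefore connected and consists of stationary solutions with energy $\cE_\infty$. They have the same limits at infinity as $\phi$, so they are stationary transition fronts. If these are isolated, the proof is complete.

\emph{Step 2: a \L ojasiewicz inequality.} Assume now analyticity, and use the analytic extension of $f$ in this step. Let $p$ be a limit point. The symmetric operator $\mathcal H=\cL-f_u(\cdot,p)$, from $H^1$ to its dual, is a compact perturbation of the coercive operator $\cL-b_0$. Its kernel $Z$ is finite-dimensional and consists of bounded functions. If $\Pi$ is the $L^2$ projection on $Z$, then $\mathcal H+\Pi$ is invertible. By local elliptic estimates, its inverse maps $L^2\cap L^\infty$ boundedly into $H^1\cap L^\infty$.

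We have $\cE'(p+z)=\mathcal Hz-Q(z)$, where $Q(z)=f(\cdot,p+z)-f(\cdot,p)-f_u(\cdot,p)z$ is analytic near $0$ in $L^2\cap L^\infty$. For small $\zeta\in Z$, the implicit function theorem gives a small solution $z(\zeta)\in H^1\cap L^\infty$ of $(\mathcal H+\Pi)z=\zeta+Q(z)$, analytic in $\zeta$. So $g(\zeta)=\cE(p+z(\zeta))$ is analytic, with $\nabla g(0)=0$. Let $z$ be small in $H^1\cap L^\infty$ and let $\zeta=\Pi z$. Then
\[
(\mathcal H+\Pi)(z-z(\zeta))=\cE'(p+z)+Q(z)-Q(z(\zeta)),
\]
whence $\|z-z(\zeta)\|_{H^1}\le C\|\cE'(p+z)\|_{-1}$. Since $\cE'$ is Lipschitz for these norms,
\[
|\nabla g(\zeta)|\le C\|\cE'(p+z)\|_{-1},\qquad|\cE(p+z)-g(\zeta)|\le C\|\cE'(p+z)\|_{-1}^2 .
\]
The finite-dimensional \L ojasiewicz inequality says that $|g(\zeta)-g(0)|^{1-\vartheta}\le C|\nabla g(\zeta)|$ near $0$, for some $\vartheta\in(0,1/2]$. We obtain
\begin{equation}\label{LS}
|\cE(p+z)-\cE_\infty|^{1-\vartheta}\le C\|\cE'(p+z)\|_{-1}.
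\end{equation}

\emph{Step 3: convergence.} Let $G(t)=\cE_\infty-\cE(W(t))+Be^{\mu t}$. For large $B$, \eqref{energy} gives $G'\ge\|W_t\|_{L^2}^2+e^{\mu t}$. As $G(-\infty)=0$, $G$ is positive. When $W(t)$ is close to $p$, \eqref{energy} and \eqref{LS} give $G^{1-\vartheta}\le C(\|W_t\|_{L^2}+e^{\mu t/2})$, and hence $\|W_t\|_{L^2}\le C(G^\vartheta)'$.

By compactness, $L^2$ and $H^1\cap L^\infty$ induce the same topology on the closure of the orbit. So the part of the orbit which lies in a small $L^2$ ball around $p$ has finite $L^2$ length. The orbit therefore crosses each small annulus centered at $p$ only finitely many times, and it converges to $p$.

As $t\to+\infty$, we may assume that $E\ne\emptyset$. The proof is the same, with \eqref{notempty}, $\phi=1-\sum_{j\in E}\eta(h_j)$ and the decreasing function $G(t)=\cE(W(t))-\cE_\infty+Be^{-\mu t}$.\qed

\section{Some applications}

\emph{Example 1: complete propagation.} Suppose that each extended branch carries almost-planar fronts with positive speeds in both directions, as in \cite{G}. Their restrictions are incoming and outgoing fronts, so Assumption \ref{H} holds by Lemma \ref{lem:H}. If the solution coming from each single branch propagates completely, then $p_{\{i\}}\equiv1$ for all $i$, and so $p_I\equiv1$ for all $I$. By Theorem \ref{th:main}, the transition fronts form exactly $2^m-2$ families $\{u_{I,\tau}:\tau\in\R^I\}$. This is the conclusion of \cite[Theorem 1.12]{G}, without the assumptions of uniqueness and of limiting problems. The speeds need not be constant.

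\medskip\noindent
\emph{Example 2: straight branches.} Let $\cL=-\Delta$, let the branches be straight, and let $f_0(u)=u(1-u)(u-\theta_0)$ with $0<\theta_0<1/2$. For $f=f_0$, the planar fronts show that all our theorems apply, whatever the junction is. By comparison, Assumption \ref{H} also holds for every $f(x,u)\ge f_0(u)$ satisfying the standing hypotheses, with no other restriction on its dependence on $x$.

\medskip\noindent
\emph{Example 3: condition {\rm(b)} is strictly weaker than complete propagation.} Let $f_0$ be as above and let $f_1(u)=-f_0(1-u)$. For large $r$ there is a solution $0<\varphi<1$ of $\Delta\varphi+f_0(\varphi)=0$ in $B(0,r)$ which vanishes on the boundary \cite{BL}. We extend it by $0$. Let $\cL=-\Delta$ and $\Omega=\R\times\{|x'|<3r+2\}$. Let $f$ be a convex combination of $f_0$ and $f_1$, with smooth weights, equal to $f_1$ in $B(0,r)$ and to $f_0$ outside $B(0,r+1)$. Assumption \ref{H} holds by Lemma \ref{lem:H}.

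The function $1-\varphi$ is a supersolution which lies above $u_{\{i\},0}$ at very negative times. So $p_{\{i\}}\le1-\varphi$, and the propagation is not complete. On the other hand, we can slide the subsolution $\varphi(\cdot-y)$, starting far in $H_i$, along a line $\{y'={\rm const}\}$ with $|y'|=2r+1$. The strong maximum principle gives $p_{\{i\}}\ge\varphi(\cdot-y)$ for all $y$ on this line. So $p_{\{i\}}$ does not tend to $0$ in the other branch, and (c) holds. By Theorem \ref{th:main}, this problem has no transition front at all.

\medskip\noindent
\emph{Example 4: Assumption \ref{H} cannot be dropped.} Consider $u_t=\Delta u-u_{x_1}+u(1-u)(u-1/2)$ in a straight cylinder. A stationary transition front $p$ would be close to $0$ or $1$ on long pieces of the cylinder, arbitrarily far in both directions. Multiplying the equation by $p_{x_1}$ and integrating between such pieces gives $p_{x_1}\equiv0$, which is impossible. So (b) holds.

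However, del Pino and Gkikas \cite{DG} constructed an ancient solution of the one-dimensional Allen--Cahn equation with three layers which separate logarithmically as $t\to-\infty$. By \cite{FM}, it converges to a single layer as $t\to+\infty$. After rescaling and translation with the flow, it becomes a transition front with three interfaces in the same branch. Thus the conclusions of Theorems \ref{th:struct} and \ref{th:main}(ii) fail, even if the roles of $0$ and $1$ are exchanged.

\end{document}
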